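\documentclass[11pt,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\d}{\partial}
\newcommand{\bD}{\bar D}
\newcommand{\lap}{\bar\triangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The asymptotic structure of nonlinear gravity at spatial infinity
in all spacetime dimensions $D\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamiltonian boundary conditions at spatial infinity are given for the full
Einstein theory in every spacetime dimension $D\geq5$. They involve no parity
condition. The canonical variables are required to coincide, up to terms of
Coulombic order, with those of an exactly supertranslated slice of Minkowski
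space. The standard symplectic form is shown to be finite. The asymptotic
symmetries are the Lorentz transformations and supertranslations depending on
four functions of the angles. Their charges are finite and integrable, and are
obtained in closed form. They span a centrally extended Lie algebra that
contains $BMS_D$. For $D\geq6$, such results were available only in the
linearized theory.
\end{abstract}

\maketitle

\section{Introduction}

In four dimensions, the BMS group acts nontrivially at spatial infinity when
the parity conditions of Regge and Teitelboim \cite{RT} are imposed only up to
an improper gauge transformation \cite{HT18,HT19}. The review \cite{HT19} leaves
open whether the Einstein theory in higher dimensions has a consistent
formulation without parity conditions, as electromagnetism does \cite{HTem}.
We construct such a formulation here for all $D\geq5$.

Spatial infinity is a good place to study this question for two reasons.
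(i) At null infinity, whether supertranslations exist for $D>4$ depends on the
fall-off that is adopted \cite{HIW,KLPS,Aggarwal}, and odd dimensions raise
problems of their own. Cauchy data are insensitive to the parity of $D$.
(ii) The Hamiltonian action comes with a definite symplectic form, which decides
which gauge transformations are proper and which are improper \cite{BCT}.

The following is known. In four dimensions, the algebra of \cite{HT19} has been
enlarged by logarithmic supertranslations \cite{FHT,Girelli}. The nonlinear
five-dimensional theory was solved by Fuentealba, Henneaux, Matulich and
Troessaert \cite{FHMT1,FHMT2}. They found leading and subleading
supertranslations, four functions in all, with a central charge. Their algebra
is nonlinear, and was later linearized by redefining the generators \cite{FH23}.
In six dimensions, Fuentealba and Henneaux \cite{FH6} treated the linearized
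theory. They found four functions again, and argued that this should persist
with interactions and in all higher dimensions. To our knowledge, the
interacting theory has not been treated for any $D\geq6$.

The interactions cannot be neglected at infinity. A supertranslation changes
the metric at order $r^{-1}$, whereas the mass appears at order $r^{3-D}$. The
surface term of a boost therefore contains terms of all degrees up to $D-2$ in
the supertranslation field. Those of degree less than $D-2$ come with positive
powers of the radius. An order-by-order analysis has to establish more
cancellations each time the dimension increases.

We avoid this expansion. We take as reference the exact Cauchy data of a
finitely supertranslated slice of Minkowski space. These slices are ruled by
straight half-lines, and this makes the symplectic form vanish identically on
them. All the divergences built from the supertranslation field then cancel at
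once. What remains of the fields is small enough to enter the surface terms
only linearly. We prove the following for every $D\geq5$.
\begin{itemize}
\item With the boundary conditions (\ref{bc1})--(\ref{bc3}), the standard
symplectic form converges. It needs no surface term and no parity condition.
\item Modulo proper gauge transformations, the deformations that grow at most
linearly and preserve the boundary conditions are exactly the Lorentz
transformations and the supertranslations labelled by four functions
$T,W,\mu,\nu$ on the sphere.
\item All these transformations have finite, integrable charges, given by
(\ref{Q}), (\ref{Qt}) and (\ref{M}).
\item The charges obey the Lie algebra (\ref{alg1})--(\ref{alg2}), which has a
central term and no nonlinear term. It contains $BMS_D$.
\item As long as the symplectic form is the standard one, no choice of fall-off
can give a central term that pairs more than four functions.
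\end{itemize}

Several ingredients come from earlier work. The split of the fields into an
improper gauge part and a ``core'' is that of \cite{HT18,FHMT2}. Finitely
supertranslated vacua were constructed in four dimensions by Comp\`ere and Long
\cite{CL}. Charges defined by linearizing around a background go back to Abbott
and Deser \cite{AD}; see also \cite{Michel}. Killing vectors carried by a
reference surface in Minkowski space are used by Chen, Wang and Yau \cite{CWY}.

\section{Action and notations}

We set $D=d+1$, with $d\geq4$, and $16\pi G=1$. The Hamiltonian action is
\cite{ADM,RT}
\begin{gather}
S=\int dt\Big\{\int d^dx\,\big(\pi^{ij}\d_tg_{ij}-N\cH-N^i\cH_i\big)
-B_\infty\Big\},\\
\cH=-\sqrt g\,R+\frac1{\sqrt g}\Big(\pi^{ij}\pi_{ij}-\frac{\pi^2}{d-1}\Big),
\qquad \cH_i=-2\nabla_j\pi^j_i .
\end{gather}
Space has no boundary and is compact apart from its asymptotic ends. We consider
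one end. If there are others, the same boundary conditions are imposed there,
and the deformations are taken to vanish on them. All fields are smooth.

We write $\phi=(g_{ij},\pi^{ij})$. A hypersurface deformation
$\xi=(\xi^\perp,\xi^i)$ acts as
\begin{align}
\delta_\xi g_{ij}={}&\frac{2\xi^\perp}{\sqrt g}
\Big(\pi_{ij}-\frac{g_{ij}\pi}{d-1}\Big)+\cL_\xi g_{ij},\nonumber\\
\delta_\xi\pi^{ij}={}&-\xi^\perp\sqrt g\Big(R^{ij}-\frac12g^{ij}R\Big)
+\frac{\xi^\perp g^{ij}}{2\sqrt g}\Big(\pi^{mn}\pi_{mn}-\frac{\pi^2}{d-1}\Big)
-\frac{2\xi^\perp}{\sqrt g}\Big(\pi^{im}\pi_m^j-\frac{\pi^{ij}\pi}{d-1}\Big)
\nonumber\\
&+\sqrt g\,\big(\nabla^i\nabla^j-g^{ij}\nabla^2\big)\xi^\perp+\cL_\xi\pi^{ij},
\label{def}
\end{align}
where $\cL_\xi$ is the Lie derivative along $\xi^i$.

Two standard off-shell identities will be used. The first is the algebra of the
constraints \cite{Teitelboim}, written as
\be
\delta_\xi\cH=\d_i(\xi^i\cH)+\xi^\perp\d_i\cH^i+2\cH^i\d_i\xi^\perp,\qquad
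\delta_\xi\cH_i=\cL_\xi\cH_i+\cH\,\d_i\xi^\perp .
\label{prop}
\ee
The second \cite{RT} is the variation of $C_\xi=\xi^\perp\cH+\xi^i\cH_i$ at
fixed $\xi$,
\be
\delta C_\xi=\delta\pi^{ij}\,\delta_\xi g_{ij}-\delta_\xi\pi^{ij}\,\delta g_{ij}
-\d_lk^l_\xi(\phi;\delta\phi),
\label{RT}
\ee
with
\be
k^l_\xi=G^{ijkl}\big(\xi^\perp\nabla_k\delta g_{ij}
-\d_k\xi^\perp\,\delta g_{ij}\big)
+2\xi_k\delta\pi^{kl}+(2\xi^k\pi^{jl}-\xi^l\pi^{jk})\delta g_{jk}
\label{k}
\ee
and $G^{ijkl}=\sqrt g\,(g^{k(i}g^{j)l}-g^{ij}g^{kl})$. The flux of $k^l_\xi$
through the sphere $r=R$ is denoted by $k^R_\xi(\phi;\delta\phi)$.

The coordinates $x^i$ are asymptotically cartesian, $n^i=x^i/r$, and $\triangle$
is the flat Laplacian. The unit sphere has coordinates $x^A$, tangent vectors
$e^i_A=\d_An^i$, metric $\bar\gamma_{AB}$, covariant derivative $\bD_A$ and
Laplacian $\lap$. Integrals $\oint$ written without a measure are over the unit
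sphere. For a cartesian tensor $\bar h_{ij}(n)$ we set
$\bar h_{rr}=n^in^j\bar h_{ij}$, $\bar h_{rA}=n^ie^j_A\bar h_{ij}$ and
$\bar h_{AB}=e^i_Ae^j_B\bar h_{ij}$. The indices $A,B,\dots$ of such quantities
are moved with $\bar\gamma_{AB}$.

\subsubsection*{Power counting}

The notation $f=O(r^a)$ includes the requirement that the cartesian derivatives
of order $m$ be $O(r^{a-m})$ for all $m$. A perturbation of $\phi$ is said to
have \emph{order} $a$ if its metric part is $O(r^a)$ and its momentum part is
$O(r^{a-1})$.

The expressions above are homogeneous when $\d_i$ and $\pi^{ij}$ both count as
$r^{-1}$. Let $\xi=O(r^\alpha)$, and let $\phi$ differ from $(\delta_{ij},0)$ by
a term of order $-1$. Then
\be
\delta_\xi\phi\ \text{ has order }\alpha-1,\qquad
\cH,\ \cH_i=O(r^{-2}),\qquad k^R_\xi=O(R^{d-2+\alpha}).
\label{count}
\ee
When these expressions are Taylor expanded, \emph{each factor of a perturbation
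of order $a<0$ improves the estimate by $r^a$}. In $k^R_\xi$, the argument
$\delta\phi$ counts as one such factor. All our error estimates follow from this
rule.

\section{Boundary conditions}

\subsection{Supertranslated slices of Minkowski space}

Let $X(x)$ be a spacelike hypersurface of Minkowski space, with tangent vectors
$t_i=\d_iX$ and future unit normal $u$. Its Cauchy data $\phi_X$ are
\be
g_{ij}=t_i\cdot t_j,\qquad K_{ij}=t_i\cdot\d_ju,\qquad
\pi^{ij}=\sqrt g\,(K^{ij}-Kg^{ij}).
\ee
They solve the constraints exactly. A Minkowski vector $Z$ along $X$ can be
decomposed as $Z=\xi^\perp u+\xi^it_i$, and we write $\xi[Z]$ for these
components. Displacing $X$ by $Z$ changes $\phi_X$ by $\delta_{\xi[Z]}\phi_X$.

For a pair $\ep=(T,W)$ of functions on the sphere, define
\be
Z_\ep=\big(T,\ \d_i(rW)\big)=\big(T,\ Wn^i+\bD^AW\,e^i_A\big).
\ee
The vector $Z_\ep$ is constant when $T$ is constant and $W$ is an $\ell=1$
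harmonic. These pairs form the space $\cT$ of translations.

Our reference slices are
\be
X=(0,x^i)+Z_\Phi,\qquad \Phi=(V,U),
\label{X}
\ee
where $V$ and $U$ are arbitrary, finite functions on the sphere. With
$E_{AB}=(r+U)\bar\gamma_{AB}+\bD_A\bD_BU$, one has
\be
\d_rX=(0,n),\qquad \d_AX=(\d_AV,\ E_A{}^Be_B).
\ee
The slices are thus spacelike for large $r$. Their normal is
$u=N_0\,(1,v^Ae_A)$, where $E_{AB}v^B=\d_AV$ and $N_0=(1-v_Av^A)^{-1/2}$. In
polar coordinates their data are
\begin{gather}
g_{rr}=1,\qquad g_{rA}=0,\qquad g_{AB}=E_A{}^CE_{CB}-\d_AV\d_BV,\nonumber\\
K_{rr}=0,\qquad K_{rA}=-N_0v_A,\qquad
K_{AB}=N_0\big(\bD_A\bD_BV-v^C\bD_AE_{BC}\big).
\end{gather}
The property that will matter is that the vector
\be
t^r\equiv g^{rj}t_j=(0,n)
\label{ruled}
\ee
is independent of $\Phi$.

In cartesian coordinates the expansion begins as
\be
g^X_{ij}=\delta_{ij}+2\d_i\d_j(rU)+O(r^{-2}),\qquad
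\pi_X^{ij}=\d^i\d^jV-\delta^{ij}\triangle V+O(r^{-3}).
\label{lead}
\ee
These first terms are the ``twist'' of \cite{HT19}.

\subsection{Phase space}

We require that, for some $\Phi$ and for large $r$,
\begin{gather}
\phi=\phi_X+c,\qquad c=(h_{ij},p^{ij}),\label{bc1}\\
h_{ij}=\frac{\bar h_{ij}(n)}{r^{d-2}}+O(r^{1-d}),\qquad
p^{ij}=\frac{\bar p^{ij}(n)}{r^{d-1}}+O(r^{-d}),\label{bc2}\\
\cH=O(r^{-d-2}),\qquad \cH_i=O(r^{-d-2}).\label{bc3}
\end{gather}
No parity is prescribed for $V$, $U$, $\bar h_{ij}$ or $\bar p^{ij}$. A variation
$\delta\phi$ is \emph{allowed} if it obeys the linearization of these
conditions. For $d=4$, these are the conditions of \cite{FHMT2} with the core
defined differently. For $d\geq5$, $\phi_X$ contains nonlinear terms that
dominate the core.

The core $c$ has order $2-d\leq-2$. By (\ref{lead}), $\phi$ therefore determines
$\Phi$ up to an element of $\cT$. Since $\phi_X$ is unchanged when $X$ is
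translated, the split (\ref{bc1}) is unique.

Let $\cG$ and $\cG_i$ be the constraints linearized around $\phi_X$ and
evaluated on $c$. They differ from $\cH$ and $\cH_i$ by terms at least quadratic
in $c$, which are $O(r^{2-2d})$. As $d\geq4$, condition (\ref{bc3}) is
equivalent to
\be
\cG=O(r^{-d-2}),\qquad \cG_i=O(r^{-d-2}).
\label{G}
\ee
In particular the homogeneous terms $h^{(0)}=r^{2-d}\bar h$ and
$p^{(0)}=r^{1-d}\bar p$ obey
\be
\d^i\d^jh^{(0)}_{ij}-\triangle h^{(0)}_{jj}=0,\qquad \d_ip^{(0)ij}=0 .
\label{G0}
\ee
The radial component of the second equation reads
$\bD_A\bar p^{rA}=\bar p^A_A$.

\section{Convergence of the symplectic form}

\subsection{The reference slices}

For any family of spacelike hypersurfaces of Minkowski space,
\be
\pi^{ij}\delta g_{ij}+2\,\delta(\sqrt g\,K)
=\d_j\big(2\sqrt g\;t^j\cdot\delta u\big).
\label{flat}
\ee
The flux on the right is the corner term of the gravitational action
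\cite{Hayward}. To check (\ref{flat}), vary $K=g^{ij}t_i\cdot\d_ju$. Since
$\d_ju=K_j{}^kt_k$, one has
$g^{ij}\delta t_i\cdot\d_ju=\frac12K^{ij}\delta g_{ij}$. Hence
$$
\delta(\sqrt g\,K)=-\tfrac12\pi^{ij}\delta g_{ij}+\sqrt g\;t^j\cdot\d_j\delta u .
$$
The last term is a divergence, because $\d_j(\sqrt g\,t^j)$ is proportional to
$u$ and $u\cdot\delta u=0$.

For the family (\ref{X}), the vector $t^r$ is fixed and orthogonal to $u$.
Therefore $t^r\cdot\delta u=0$, and the flux through every large sphere vanishes
\emph{exactly}:
\be
\int_{r=R}d^{d-1}x\,
\big[\pi_X^{ij}\delta g^X_{ij}+2\,\delta(\sqrt g\,K)_X\big]=0 .
\label{sphere}
\ee

It is useful to fill in the slices. Replace $Z_\Phi$ in (\ref{X}) by
$\chi(r/L)Z_\Phi$, where $\chi(s)$ is $0$ for $s<1/2$ and $1$ for $s>1$. The
derivatives of $\chi Z_\Phi$ are of size $1/L$. For $L$ large, and locally
uniformly in $\Phi$, this gives spacelike slices defined on all of
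$\mathbb R^d$. The filling is auxiliary and is unrelated to the actual interior
of space.

On a ball of radius $R>L$, (\ref{flat}) shows that
$\int\pi_X^{ij}\delta g^X_{ij}$ is an exact form in field space. The symplectic
form of the ball thus vanishes on this family. Now integrate (\ref{RT}) over the
ball, with $\xi=\xi[\chi Z_\ep]$. The left-hand side is zero because all the
slices solve the constraints. Both $\delta\phi_X$ and $\delta_\xi\phi_X$ are
tangent to the family. We conclude that
\be
k^R_{\xi[Z_\ep]}(\phi_X;\delta\phi_X)=0
\label{iso}
\ee
for all $\ep$, $\Phi$ and $\delta\Phi$, and for all large $R$.

\subsection{The core}

The remaining terms in $\pi^{ij}\delta g_{ij}$ are
\be
\pi_X^{ij}\delta h_{ij}+p^{ij}\delta g^X_{ij}+p^{ij}\delta h_{ij}
=(\d^i\d^jV-\delta^{ij}\triangle V)\,\delta h^{(0)}_{ij}
+2p^{(0)ij}\d_i\d_j(r\delta U)+O(r^{-d-1}).
\ee
We used that $p^{ij}\delta h_{ij}=O(r^{3-2d})$ and $d\geq4$. The remainder is
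integrable. By (\ref{G0}), the two explicit terms are divergences of currents
homogeneous of degree $1-d$. The flux of such a current is the same through all
spheres, so these terms integrate to zero on every spherical shell.

Together with (\ref{sphere}), this proves that
\be
\Theta=\lim_{R\to\infty}\Big[\int_{r<R}d^dx\,\pi^{ij}\delta g_{ij}
+2\,\delta\!\int_{r_0<r<R}d^dx\,(\sqrt g\,K)_X\Big]
\ee
exists. Here $r_0$ is any sufficiently large radius, and changing it adds a
finite exact form. The kinetic term is thus finite up to the total time
derivative of a function of $\Phi$ alone. A term of this kind was already met
for $d=4$ in \cite{FHMT2}.

The exact term drops out of the exterior derivative, to which the same estimates
apply. The standard symplectic form
\be
\Omega(\delta_1,\delta_2)=\lim_{R\to\infty}\int_{r<R}d^dx\,
\big(\delta_1\pi^{ij}\delta_2g_{ij}-\delta_2\pi^{ij}\delta_1g_{ij}\big)
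\ee
therefore converges as it stands.

\section{Transformations preserving the boundary conditions}
\label{sec:inv}

By (\ref{prop}), any deformation $\xi=O(r)$ preserves (\ref{bc3}). We list those
that also preserve (\ref{bc1}) and (\ref{bc2}). Components $\xi[Z]$ are always
computed on the reference slice. They are defined for large $r$ and are extended
arbitrarily to the interior.

\emph{Leading supertranslations.} Take $\xi=\xi[Z_\ep]=Z_\ep+O(r^{-1})$. The
term $\delta_\xi\phi_X$ is exactly the result of shifting $\Phi$ by $\ep$. The
difference $\delta_\xi\phi-\delta_\xi\phi_X$ has order $1-d$. Thus
\be
\delta_\ep\Phi=\ep,\qquad \delta_\ep\bar h_{ij}=0,\qquad
\delta_\ep\bar p^{ij}=0 .
\ee

\emph{Subleading supertranslations.} Take
\be
\zeta^\perp=r^{3-d}\,\tau,\qquad \zeta^i=r^{3-d}\,(wn^i+I^Ae^i_A),
\label{zeta}
\ee
with $\tau$, $w$ and $I^A$ arbitrary on the sphere. Then $\delta_\zeta\phi$ has
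order $2-d$, so $\delta_\zeta\Phi=0$. Its leading term is the flat one,
$\delta h^{(0)}_{ij}=2\d_{(i}\zeta_{j)}$ and
$\delta p^{(0)ij}=(\d^i\d^j-\delta^{ij}\triangle)\zeta^\perp$. In components,
\begin{gather}
\delta\bar h_{rr}=2(3-d)w,\quad
\delta\bar h_{rA}=\bD_Aw+(2-d)I_A,\quad
\delta\bar h_{AB}=2\bD_{(A}I_{B)}+2w\bar\gamma_{AB},\nonumber\\
\delta\bar p^{rr}=(d-3)(d-1)\tau-\lap\tau,\qquad
\delta\bar p^{rA}=(2-d)\bD^A\tau .
\label{dzeta}
\end{gather}

\emph{Lorentz transformations.} Let $\Lambda$ be the Killing vector
\be
\Lambda(X)=\big(b_iX^i,\ b^iX^0+b^i{}_jX^j\big),\qquad b_{ij}=-b_{ji}.
\ee
We put $b=b_in^i$ and $Y^i=b^i{}_jx^j$. The deformation
$\xi[\Lambda]=(rb,Y^i)+O(1)$ leaves $\phi_X$ exactly invariant. The variation it
produces, which we call $\delta^0_\Lambda\phi$, thus has order $2-d$, and
$\delta^0_\Lambda\Phi=0$. Its leading term is
\begin{align}
\delta^0_\Lambda h^{(0)}_{ij}&=2rb\Big(p^{(0)}_{ij}
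-\frac{\delta_{ij}\,p^{(0)}_{kk}}{d-1}\Big)+\cL_Yh^{(0)}_{ij},\nonumber\\
\delta^0_\Lambda p^{(0)}_{ij}&=-rb\,R^{(0)}_{ij}
-b_k\big(\Gamma^{(0)k}_{ij}-\delta_{ij}\Gamma^{(0)k}_{ll}\big)
+\cL_Yp^{(0)}_{ij}.
\label{PF}
\end{align}
Here $R^{(0)}_{ij}$ and $\Gamma^{(0)k}_{ij}$ are the linearized Ricci tensor and
connection of $h^{(0)}$. The vector $\xi[\Lambda]$ depends on the representative
chosen for $\Phi$ modulo $\cT$. This dependence will drop out of the final
transformations.

Deformations that are $O(r^{2-d})$ affect only the remainders in (\ref{bc2}).
The list is then complete. We show in Appendix \ref{app:complete} that every
$\xi=O(r)$ for which $\delta_\xi\phi$ is allowed has the form
\be
\xi=\xi[\Lambda]+\xi[Z_\ep]+\zeta+O(r^{2-d}).
\label{all}
\ee

\section{Surface terms and generators}

We look for generators $G_\xi=\int d^dx\,C_\xi+B_\xi$. The bulk term converges
by (\ref{bc3}). By (\ref{RT}), the surface term must satisfy
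\be
\delta B_\xi=k_\xi(\delta\phi)\equiv\lim_{R\to\infty}k^R_\xi(\phi;\delta\phi)
\label{dB}
\ee
for all allowed variations. Then
$\delta G_\xi=\Omega(\delta,\delta_\xi)+\int d^dx\,C_{\delta\xi}$. The last term
comes from the field dependence of $\xi$ and vanishes on the constraint surface.
As in \cite{HT19,FHMT2}, generators and brackets are understood modulo such
weakly vanishing terms.

A transformation is proper if $k_\xi=0$. Allowed variations have order $-1$, so
(\ref{count}) shows that every $\xi=O(r^{2-d})$ is proper.

We shall need a reciprocity relation. For two deformations of the form
(\ref{all}), equation (\ref{prop}) gives
$$
\delta_1C_{\xi_2}+\delta_2C_{\xi_1}
=\d_l\big(\xi_1^lC_{\xi_2}+\xi_2^lC_{\xi_1}+2\xi_1^\perp\xi_2^\perp\cH^l\big).
$$
The flux of this current is $O(R^{-1})$. Integrate the two corresponding
identities (\ref{RT}) over $r<R$ and add them. The symplectic terms cancel, and
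we obtain
\be
k^R_{\xi_1}(\phi;\delta_2\phi)+k^R_{\xi_2}(\phi;\delta_1\phi)=O(R^{-1}).
\label{recip}
\ee

\subsection{Supertranslations}

For $\xi=\xi[Z_\ep]$, power counting gives
\be
k^R_\xi(\phi;\delta\phi)=k^R_\xi(\phi_X;\delta\phi_X)
+k^R_\xi(\phi_X;\delta c)+O(R^{-1}).
\label{split}
\ee
The first term contains all the potential divergences, and it vanishes by
(\ref{iso}). In the second term, one may replace $\phi_X$ by $(\delta_{ij},0)$,
$\xi$ by $Z_\ep$ and $c$ by its leading term, at the cost of a further
$O(R^{-1})$. The result is the variation of the flux of
$$
T\big(\d^jh^{(0)}_{jl}-\d_lh^{(0)}_{jj}\big)-\d^jT\,h^{(0)}_{jl}
+\d_lT\,h^{(0)}_{jj}+2\d^j(rW)\,p^{(0)}_{jl}.
$$
We have
\begin{align*}
n^l\d^jh^{(0)}_{jl}&=r^{1-d}\big(\bar h_{rr}+\bD^A\bar h_{rA}-\bar h^A_A\big),\\
-\d_rh^{(0)}_{jj}&=(d-2)\,r^{1-d}\big(\bar h_{rr}+\bar h^A_A\big).
\end{align*}
After integrating by parts on the sphere, we find the charge
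\be
Q_\ep=\langle\Pi,\ep\rangle\equiv\oint(T\cM+W\cP),\qquad \Pi=(\cM,\cP),
\label{Q}
\ee
where
\be
\cM=(d-1)\bar h_{rr}+(d-3)\bar h^A_A+2\bD^A\bar h_{rA},\qquad
\cP=2\big(\bar p^{rr}-\bD_A\bar p^{rA}\big).
\ee

Under a subleading supertranslation, (\ref{dzeta}) gives
$\delta_\zeta\Pi=\sigma\equiv(\mu,\nu)$, with
\be
\mu=2\big(\lap w-\bD_AI^A\big),\qquad \nu=2(d-3)(\lap+d-1)\tau .
\label{sigma}
\ee
Since $d\neq3$, $\sigma$ takes all values such that $\mu$ has no $\ell=0$ part
and $\nu$ has no $\ell=1$ part. These values form the annihilator $\cT^\perp$ of
the translations. For $\sigma\in\cT^\perp$, we denote by $\zeta_\sigma$ the
solution
$$
w=0,\qquad I_A=-\tfrac12\bD_A\lap^{-1}\mu,\qquad
\tau=\frac{(\lap+d-1)^{-1}\nu}{2(d-3)} .
$$

Any allowed variation can be decomposed as
\be
\delta=\delta_\ep+\delta',\qquad \ep=\delta\Phi,\qquad \delta'\Phi=0,
\label{dec}
\ee
where $\delta'\phi$ has order $2-d$. Then
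$k^R_\zeta(\phi;\delta'\phi)=O(R^{3-d})$, while (\ref{recip}) gives
$k_\zeta(\delta_\ep\phi)=-\delta_\zeta Q_\ep=-\langle\sigma,\ep\rangle$. The
subleading supertranslations are therefore integrable, with charge
\be
\tilde Q_\sigma=-\langle\sigma,\Phi\rangle=-\oint(\mu V+\nu U).
\label{Qt}
\ee
Those with $\sigma=0$ are proper.

For $d=5$, the expressions (\ref{Q}) and (\ref{Qt}) have the same form as the
charges of the linearized theory \cite{FH6}, whose $U$ and $V$ are our $2U$ and
$-V$. They are exact here because the core is measured from $\phi_X$.

\subsection{Charges of the Killing vectors of the reference slice}

For any Killing vector $\kappa$ of Minkowski space, define
\be
J_\kappa=\lim_{R\to\infty}k^R_{\xi[\kappa]}(\phi_X;c).
\label{J}
\ee
Since $\delta_{\xi[\kappa]}\phi_X=0$, identity (\ref{RT}) at $\phi_X$ reads
\be
\d_lk^l_{\xi[\kappa]}(\phi_X;c)=-\big(\xi^\perp\cG+\xi^i\cG_i\big).
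\label{div}
\ee
By (\ref{G}), the right-hand side and its allowed variations are $O(r^{-d-1})$.
The limit (\ref{J}) thus exists and commutes with variations. For a translation
$a\in\cT$, one has $J_a=Q_a$.

In general $J_\kappa$ depends on $\phi$ and on the representative of $\Phi$. Its
transformation rules are derived in Appendix \ref{app:J}:
\be
\delta_\ep J_\kappa=0,\qquad \delta_\zeta J_\kappa=0,\qquad
\delta^0_\Lambda J_\kappa=J_{[\kappa,\Lambda]} .
\label{dJ}
\ee
The bracket is that of vector fields. In the first rule the representative is
shifted by $\ep$. In the other two it is kept fixed.

We can now compute the surface term of $\xi[\Lambda]$, using (\ref{dec}). For
the part $\delta'$, we have $\delta'\phi=\delta'c$ and
$$
k^R_{\xi[\Lambda]}(\phi;\delta'\phi)
=k^R_{\xi[\Lambda]}(\phi_X;\delta'c)+O(R^{3-d}).
$$
This tends to $\delta'J_\Lambda$, which equals $\delta J_\Lambda$ by (\ref{dJ}).
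For the part $\delta_\ep$, we use (\ref{recip}). The sum is
\be
k_{\xi[\Lambda]}(\delta\phi)=\delta J_\Lambda
-\langle\delta^0_\Lambda\Pi,\delta\Phi\rangle .
\label{kL}
\ee
The surface term is therefore finite. The only obstruction to its integrability
is the bilinear term.

\subsection{Integrability of the Lorentz charges}

The Lorentz algebra acts on the pairs $\ep=(T,W)$ by
\be
\Lambda\cdot\ep=\Big(\cL_YT-\bD^A(b\bD_AW)-d\,bW,\ \ \cL_YW-bT\Big),
\label{rep}
\ee
where $d\,bW$ means $d$ times $bW$. To see that this is a representation, solve
$\Box\omega=0$ in the region $|t|<r$ with data $\omega=rW$ and $\d_t\omega=-T$
at $t=0$. Then $\d^\mu\omega=Z_\ep$ at $t=0$. The function
$\Lambda^\mu\d_\mu\omega$ is another solution. At $t=0$, and for a boost, it
equals $-rbT$, and its time derivative is
$$
rb\,\triangle(rW)+b^i\d_i(rW)=\bD^A(b\bD_AW)+d\,bW .
$$
Its data are thus given by (\ref{rep}). The same argument shows that
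$\Lambda\cdot a=[\Lambda,a]$ for $a\in\cT$.

The dual action, defined by
$\langle\Lambda\cdot\Pi,\ep\rangle=-\langle\Pi,\Lambda\cdot\ep\rangle$, is
\be
\Lambda\cdot\Pi=\Big(\cL_Y\cM+b\cP,\ \ \cL_Y\cP+\bD^A(b\bD_A\cM)+d\,b\cM\Big).
\ee
It need not coincide with $\delta^0_\Lambda\Pi$. However, the difference
\be
\sigma_\Lambda=\Lambda\cdot\Pi-\delta^0_\Lambda\Pi
\label{sL}
\ee
lies in $\cT^\perp$. Indeed, for $a\in\cT$, (\ref{dJ}) gives
$$
\langle\delta^0_\Lambda\Pi,a\rangle=J_{[a,\Lambda]}
=-\langle\Pi,\Lambda\cdot a\rangle=\langle\Lambda\cdot\Pi,a\rangle .
$$
So $\sigma_\Lambda$ can be produced by a subleading supertranslation.

We define the Lorentz transformations $\delta_\Lambda$ by the deformation
\be
\xi_\Lambda=\xi[\Lambda]+\xi[Z_{\Lambda\cdot\Phi}]+\zeta_{\sigma_\Lambda}.
\label{xiL}
\ee
If $\Phi$ is shifted by $a\in\cT$, the vector $\Lambda(X)$ changes by
$[a,\Lambda]$ and $Z_{\Lambda\cdot\Phi}$ changes by $[\Lambda,a]$. Hence
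$\xi_\Lambda$ depends on $\phi$ only.

Adding the three surface terms gives
\begin{align}
k_{\xi_\Lambda}(\delta\phi)
&=\delta J_\Lambda-\langle\delta^0_\Lambda\Pi,\delta\Phi\rangle
+\langle\delta\Pi,\Lambda\cdot\Phi\rangle
-\langle\sigma_\Lambda,\delta\Phi\rangle\nonumber\\
&=\delta J_\Lambda+\langle\delta\Pi,\Lambda\cdot\Phi\rangle
+\langle\Pi,\Lambda\cdot\delta\Phi\rangle .
\end{align}
This is exact. The Lorentz charge is
\be
M_\Lambda=J_\Lambda+\langle\Pi,\Lambda\cdot\Phi\rangle
=\lim_{R\to\infty}k^R_{\xi[\Lambda+Z_{\Lambda\cdot\Phi}]}(\phi_X;c).
\label{M}
\ee
The last form shows that it, too, is independent of the representative of
$\Phi$.

\subsubsection*{Rotations and boosts}

For a rotation, $\Lambda+Z_{\Lambda\cdot\Phi}=Y^i\d_iX$ and $\sigma_\Lambda=0$.
So $\xi_\Lambda=(0,Y^i)$, with no correcting term.

For a boost, one finds
\be
\Lambda+Z_{\Lambda\cdot\Phi}=b\,\big(r-(\lap+d-1)U,\ -\bD^AV\,e_A\big).
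\ee
Its components are $\xi^\perp=br-b(\lap+d-1)U+O(r^{-1})$ and
$\xi^i=-2b\,\bD^AV\,e^i_A+O(r^{-1})$. For $d=3$, these are the $\Phi$-dependent
parts of the correcting terms $C_{(b)}$ and $C^A_{(b)}$ of \cite{HT19}.

The subleading correction follows from (\ref{PF}) and (\ref{G0}), which give
\begin{align}
\delta^0_\Lambda\cM&=b\cP+4\bD_A(b\,\bar p^{rA}),\nonumber\\
\delta^0_\Lambda\cP&=-r^{d-1}\Big[4n^in^j\big(rb\,R^{(0)}_{ij}
+b_k\Gamma^{(0)k}_{ij}\big)+2(d-3)\,b_k\Gamma^{(0)k}_{ll}\Big].
\end{align}
Up to a proper gauge transformation, one can thus take $w=0$ and
$I^A=2b\,\bar p^{rA}$. The function $\tau$ is given by (\ref{sigma}) and
(\ref{sL}).

\subsubsection*{Lapse and shift}

Time evolution is the translation $\ep=(1,0)$. We accordingly take
\be
(N,N^i)=\big(N_0,\ -g_X^{ij}\d_jV\big)+O(r^{2-d}),\qquad B_\infty=\oint\cM .
\ee
The first term is the set of components of $\d/\d X^0$ on the reference slice.

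\section{The algebra of the charges}

The transformation rules obtained so far are
\be
\begin{array}{lll}
\delta_\ep\Phi=\ep, &\quad \delta_\ep\Pi=0, &\quad \delta_\ep J_\Lambda=0,\\
\delta_\sigma\Phi=0, &\quad \delta_\sigma\Pi=\sigma,
&\quad \delta_\sigma J_\Lambda=0,\\
\delta_{\Lambda'}\Phi=\Lambda'\cdot\Phi,
&\quad \delta_{\Lambda'}\Pi=\Lambda'\cdot\Pi,
&\quad \delta_{\Lambda'}J_\Lambda=J_{[\Lambda,\Lambda']} .
\end{array}
\label{table}
\ee
The bracket $\{F,G\}$ is the variation of $F$ under the transformation generated
by $G$. For instance,
$$
\{M_\Lambda,M_{\Lambda'}\}=J_{[\Lambda,\Lambda']}
+\langle\Lambda'\cdot\Pi,\Lambda\cdot\Phi\rangle
+\langle\Pi,\Lambda\cdot(\Lambda'\cdot\Phi)\rangle
=J_{[\Lambda,\Lambda']}+\langle\Pi,[\Lambda,\Lambda']\cdot\Phi\rangle .
$$
The other brackets are read off directly from (\ref{table}), and we obtain
\begin{gather}
\{M_\Lambda,M_{\Lambda'}\}=M_{[\Lambda,\Lambda']},\qquad
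\{M_\Lambda,Q_\ep\}=Q_{\Lambda\cdot\ep},\qquad
\{M_\Lambda,\tilde Q_\sigma\}=\tilde Q_{\Lambda\cdot\sigma},\label{alg1}\\
\{Q_\ep,Q_{\ep'}\}=0,\qquad \{\tilde Q_\sigma,\tilde Q_{\sigma'}\}=0,\qquad
\{Q_\ep,\tilde Q_\sigma\}=\oint(T\mu+W\nu).\label{alg2}
\end{gather}
The energy commutes with all the charges except the boosts. For these, the
bracket is the linear momentum, as usual.

No nonzero element of this algebra is a proper gauge transformation. Suppose
that $M_\Lambda+Q_\ep+\tilde Q_\sigma$ commutes with all the charges on all
solutions. The boosted Schwarzschild--Tangherlini solutions belong to the phase
space and have arbitrary future timelike momentum. The brackets with the
translations then force $\Lambda=0$. Next, (\ref{alg2}) forces $\sigma=0$ and
$\ep\in\cT$. Finally, the brackets with the Lorentz charges force $\ep=0$.

One may choose the representative of $\Phi$ orthogonal to $\cT$ in $L^2$. Then
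$J_\Lambda=M_\Lambda-\langle\Pi,\Lambda\cdot\Phi\rangle$ is a function of the
charges. By (\ref{table}), it commutes with all the $\tilde Q_\sigma$, and with
the $Q_\ep$ for $\ep$ orthogonal to $\cT$. The $J_\Lambda$ and the $Q_a$ obey
the Poincar\'e algebra. The algebra thus splits into the Poincar\'e algebra and
a Heisenberg algebra, as was found for $D=4$ and $D=5$ in \cite{FHT,FH23}. The
supertranslation-invariant Lorentz charges are simply the charges (\ref{J}).

\subsection{The $BMS_D$ subalgebra}

Since $b$ is odd, the pairs with $T$ even and $W$ odd form a subrepresentation
of (\ref{rep}). It contains each degree $\ell$ of spherical harmonics exactly
once. Following the four-dimensional argument \cite{Troessaert,HT18a}, we
compare it with the supertranslations $\alpha(n)$ of null infinity, for which
$$
\Lambda\cdot\alpha=\cL_Y\alpha+\bD^Ab\,\bD_A\alpha+b\alpha .
$$

If $f$ has degree $\ell$, then $bf$ has components of degrees $\ell\pm1$. In
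both representations, a boost acts on $f$ by multiplying these two components by
numbers. These are computed from $\lap f=-\ell(\ell+d-2)f$ and
$2\bD^Ab\,\bD_Af=\lap(bf)-b\lap f+(d-1)bf$:
$$
\begin{array}{l|c|c}
 & \ \ell\to\ell+1\ & \ \ell+1\to\ell\ \\ \hline
(T,W),\ \ell\text{ even} & -1 & (\ell-1)(\ell+d)\\
(T,W),\ \ell\text{ odd} & (\ell-1)(\ell+d) & -1\\
\alpha & 1-\ell & \ell+d
\end{array}
$$
Define $s_0=1$, with $s_{\ell+1}=s_\ell/(\ell-1)$ for $\ell$ even and
$s_{\ell+1}=-(\ell+d)s_\ell$ for $\ell$ odd. The table shows that the map
\be
T=\sum_{\ell\ {\rm even}}s_\ell\,\alpha_\ell,\qquad
W=\sum_{\ell\ {\rm odd}}s_\ell\,\alpha_\ell
\ee
intertwines the two actions. The $s_\ell$ and their inverses are polynomially
bounded, so this map is an isomorphism on smooth functions. The corresponding
$Q_\ep$ and the $M_\Lambda$ therefore span the algebra $BMS_D$, in odd as well
as in even dimensions.

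\subsection{Why there are four functions}

When $d$ grows, there are more and more orders between $r^0$ and $r^{3-d}$. One
may ask whether other boundary conditions could use them to enlarge the
Heisenberg algebra \cite{FH6}.

Consider deformations $\xi^\perp=\tau$, $\xi^i=wn^i+I^Ae^i_A$ of the hyperplane,
where $\tau$, $w$ and $I^A$ now depend \emph{arbitrarily} on $r$ and on the
angles. The central term between two of them is the limit of
$k^R_{\xi_2}(\delta_1\phi)$, evaluated at $\phi=(\delta_{ij},0)$. By (\ref{RT}),
this is the symplectic form of the ball, which (\ref{flat}) turns into a surface
integral.

At the hyperplane, $\delta u=(0,\d_j\tau)$, and the spatial part of
$\delta(\sqrt g\,t^l)$ is $\delta^l_j\,\d_k\xi^k-\d_j\xi^l$. Therefore
\be
k^R_{\xi_2}(\delta_1\phi)=2R^{d-3}\oint\Big[\big((d-1)w_1+\bD_AI_1^A\big)
R\,\d_r\tau_2+\big(\lap w_1-\bD_AI_1^A\big)\tau_2-(1\leftrightarrow2)\Big].
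\label{rank}
\ee
As a check, inserting $Z_\ep$ and (\ref{zeta}) reproduces (\ref{sigma}).

Only four functions on the sphere $r=R$ enter (\ref{rank}), namely $\tau$,
$\d_r\tau$, $w$ and $\bD_AI^A$. The transverse part of $I^A$ is absent. On
deformations built from a given scalar harmonic, the form has rank at most four
for every $R$. Its $5\times5$ minors vanish, and so do those of its limit. For
any fall-off that makes the limit exist, the central term thus has rank at most
four per harmonic. The algebra (\ref{alg2}) attains this bound for all
$\ell\geq2$.

Intermediate orders can also be added without creating charges. Let $X$ range
over any family of slices of the form (\ref{X}) plus $O(r^{-1})$, on which $t^r$
is proportional to $(0,n)$. We still have $t^r\cdot\delta u=0$, so (\ref{iso})
holds for all displacements $Z$ tangent to the family. If $Z=O(r^{-1})$, the
other terms in (\ref{split}) tend to zero, and the displacement is proper. At
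the linear level, the condition on $t^r$ reads $I_A=\bD_Aw$ and $\d_r\tau=0$.
This is therefore a nonlinear counterpart of the proper intermediate spatial
transformations of \cite{FH6}.

\section{Conclusions}

The vacuum Einstein theory has a consistent Hamiltonian formulation at spatial
infinity, free from parity conditions, in every dimension $D\geq5$. Its symmetry
algebra is (\ref{alg1})--(\ref{alg2}). This answers the question raised in
\cite{HT19}, and establishes in the interacting theory the structure expected in
\cite{FH6}.

Two facts are responsible for the result.
\begin{itemize}
\item The condition $\bar h_{rA}=0$ of \cite{HT19} has an exact geometric form,
equation (\ref{ruled}). It removes the contribution of the reference slices to
the symplectic form at all orders and in all dimensions.
\item The core enters the surface terms only linearly. The remaining obstruction
to the integrability of the boosts is then bilinear, and a subleading
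supertranslation cancels it.
\end{itemize}
The second fact is where $D\geq5$ is needed. For $D=4$, the terms that we
estimated as $O(R^{3-d})$ survive, and the factor $d-3$ in (\ref{sigma})
vanishes. Parity conditions \cite{RT,HT19} and logarithms \cite{FHT} deal with
these two points.

We have worked with Cauchy data and infinitesimal transformations. The
identification of $BMS_D$ is algebraic: we have not evolved the data to null
infinity. Also, the bound (\ref{rank}) concerns the central term only. It does
not exclude other extensions, such as superrotations, under different boundary
conditions. These questions remain open.

\appendix

\section{Transformation of the charges $J_\kappa$}
\label{app:J}

Definition (\ref{J}) makes sense for slices $X$ outside the family (\ref{X}),
with $c=\phi-\phi_X$. We first prove the following statement.

\emph{Let $X$ be displaced by $Z$, with $\eta=\xi[Z]=O(r)$, and let $\phi$ vary
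by $\delta_\eta\phi$. Then $J_\kappa$ is unchanged.}

The core varies by $\delta_\eta\phi-\delta_\eta\phi_X$. The part of this
variation that is nonlinear in $c$ has order $4-2d$. It contributes
$O(R^{3-d})$ to $k^R_{\xi[\kappa]}$, so only the linear part need be kept.

Fill in the slice, and extend $c$ and $Z$ smoothly to the ball. Writing
$\xi=\xi[\kappa]$, we get from (\ref{div})
\be
k^R_\xi(\phi_X;c)=-\int_{r<R}d^dx\,\big(\xi^\perp\cG+\xi^i\cG_i\big).
\label{vol}
\ee
Now linearize (\ref{prop}) around $\phi_X$, where the constraints vanish. This
shows that $\cG$ and $\cG_i$ vary according to (\ref{prop}), with parameter
$\eta$ and with the metric of $\phi_X$.

It remains to find how $\xi$ varies. The tangential part of $Z$ acts by the Lie
derivative. Under the normal part,
$$
\delta t_i=\d_i\eta^\perp\,u+\eta^\perp K_i{}^jt_j,\qquad
\delta u=\d_i\eta^\perp\,t^i,\qquad
\delta\kappa=\eta^\perp u^\mu\d_\mu\kappa .
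$$
The Killing equation gives $u\cdot\delta\kappa=0$ and
$$
t_i\cdot\delta\kappa=-\eta^\perp u\cdot\d_i\kappa
=\eta^\perp\big(\d_i\xi^\perp+K_i{}^j\xi_j\big).
$$
Use $\xi^\perp=-u\cdot\kappa$, $\xi_i=t_i\cdot\kappa$ and
$\delta g_{ij}=2\eta^\perp K_{ij}$, and add the tangential part. The result is
\be
\delta\xi^\perp=\eta^i\d_i\xi^\perp-\xi^i\d_i\eta^\perp,\qquad
\delta\xi^i=\cL_\eta\xi^i+\eta^\perp\nabla^i\xi^\perp-\xi^\perp\nabla^i\eta^\perp .
\ee
Combining this with (\ref{prop}) yields
\be
\delta\big(\xi^\perp\cG+\xi^i\cG_i\big)
=\d_l\Big[\eta^l\big(\xi^\perp\cG+\xi^i\cG_i\big)+\eta^\perp\xi^\perp\cG^l\Big].
\ee
By (\ref{G}), the flux is $O(R^{-1})$. This proves the statement.

Taking $Z=Z_\ep$ gives the first rule in (\ref{dJ}).

Next take $Z=\Lambda$. Moving $X$ by an isometry leaves $\phi_X$ unchanged and
changes $\xi[\kappa]$ by $\xi[[\Lambda,\kappa]]$. The statement then reads
$J_{[\Lambda,\kappa]}+\delta^0_\Lambda J_\kappa=0$, where $\delta^0_\Lambda$
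acts at fixed $X$. This is the third rule.

Finally, under (\ref{zeta}) and at fixed $X$, the core varies by
$\delta_\zeta\phi_X$ plus a term of order $4-2d$. The latter contributes
$O(R^{3-d})$. The former solves the linearized constraints in the whole ball,
once $\zeta$ is extended smoothly, and so it drops out of (\ref{vol}). This is
the second rule.

\section{Completeness of the list of asymptotic symmetries}
\label{app:complete}

Let $\xi=O(r)$ be such that $\delta_\xi\phi$ is allowed. After subtracting
$\xi[Z_\ep]$, with $\ep=\delta_\xi\Phi$, we may assume that $\delta_\xi\phi$ has
order $2-d$. This property is preserved if we further subtract $\xi[\kappa]$ for
any Killing vector $\kappa$.

Suppose that $\xi=O(r^\alpha)$. Then $\delta_\xi\phi$ differs from the flat
expression
\be
\big(2\d_{(i}\xi_{j)},\ \ \d^i\d^j\xi^\perp-\delta^{ij}\triangle\xi^\perp\big)
\label{flatop}
\ee
by a term of order $\alpha-2$. Hence (\ref{flatop}) has order
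$\beta=\max(\alpha-2,\,2-d)$. Its second entry determines $\d_i\d_j\xi^\perp$,
and the first derivatives of its first entry determine $\d_i\d_j\xi_k$. All
second derivatives of $\xi$ are therefore $O(r^{\beta-1})$.

We integrate with the following elementary fact. If $\d_if=O(r^\gamma)$ with
$\gamma<-1$, then $f$ is a constant plus $O(r^{\gamma+1})$.
\begin{itemize}
\item For $\alpha=1$, we have $\beta=-1$. Thus $\xi$ is linear in $x$ up to terms
that grow at most logarithmically. The linear part is $(b_ix^i,\,b^i{}_jx^j)$,
with $b_{ij}$ antisymmetric because $\d_{(i}\xi_{j)}\to0$. Subtracting
$\xi[\Lambda]$ brings us to $\alpha=1/2$.
\item For $\alpha=1/2$, we have $\beta=-3/2$. Thus $\xi$ is a constant plus
$O(r^{-1/2})$. Subtracting the corresponding $\xi[Z_a]$, with $a\in\cT$, brings
us to $\alpha=-1/2$.
\item For $\alpha<0$, the integration constants vanish, and $\alpha$ improves to
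$\max(\alpha-1,\,3-d)$.
\end{itemize}

After finitely many steps, $\alpha=3-d$. By (\ref{bc2}), the expression
(\ref{flatop}) is then homogeneous up to a term of order $1-d$. The second
derivatives of $\xi$ are thus homogeneous of degree $1-d$, up to $O(r^{-d})$.
Integrating twice along rays from infinity shows that $\xi$ has the form
(\ref{zeta}) up to $O(r^{2-d})$. This proves (\ref{all}).

Replacing $\xi[\Lambda]$ by $\xi_\Lambda$ in (\ref{all}) only redefines $\ep$
and $\zeta$. Modulo proper gauge transformations, the asymptotic symmetries are
therefore exactly those generated by $M_\Lambda$, $Q_\ep$ and $\tilde Q_\sigma$.

\end{document}
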